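\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Shearlet frames attain the optimal sparsity rate\\
for cartoon-like functions in three and more dimensions}
\author{Claude}
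\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider functions of $d\ge3$ variables that are $C^\beta$-smooth apart from jumps along
finitely many $C^\alpha$ hypersurfaces, where $1<\alpha\le2$ and $\beta>0$. We prove that keeping
the $N$ largest coefficients in a compactly supported hybrid shearlet frame gives a squared $L^2$
error $O(N^{-\min\{\alpha/(d-1),\,2\beta/d\}})$. This is the optimal rate, with no additional
factor. For $d=3$ it removes both the polynomial loss ($\alpha<2$) and the factor $(\log N)^2$
($\alpha=2$) from the theorem of Kutyniok, Lemvig, and Lim, and it settles the range $\beta<\alpha$
which they left open. The hypersurfaces may meet in an arbitrary way. No frame has faster
coefficient decay on this class. In dimension two, by contrast, we show that a logarithmic loss in
the decay of shearlet coefficients is unavoidable.
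\end{abstract}

\noindent\textbf{Key words.} shearlets, cartoon-like functions, $N$-term approximation, optimal
rates, polytopes

\smallskip
\noindent\textbf{AMS subject classifications.} Primary: 42C40, Secondary: 42C15, 41A25, 41A46

\section{Introduction}\label{sec:intro}
Much of the information in a volumetric data set lies in the interfaces between regions on which
the data vary slowly. The customary model for such data is a cartoon-like function: a function that
is smooth except for a jump across a piecewise smooth surface. Directional systems such as
curvelets and shearlets approximate these functions almost as well as any method can, although they
do not adapt to the surface. The known estimates, however, miss the optimal rate by a logarithm or by
a small power. In this paper we show that from dimension three on there is no loss at all.

\subsection{Sparse approximation in dimension three}
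Kutyniok, Lemvig, and Lim \cite{KLL} introduced a class of piecewise $C^\beta$ functions on $\R^3$
with piecewise $C^\alpha$ discontinuity surfaces. They identified $N^{-\min\{\alpha/2,2\beta/3\}}$
as the benchmark for the squared error of $N$-term approximation, and they constructed compactly
supported \emph{hybrid shearlet} frames, whose scaling is matched to $\alpha$. Let $f_N$ be the
approximation obtained from the $N$ largest shearlet coefficients. Their main result
\cite[Theorems~6.1 and~6.2]{KLL} states that, for $1<\alpha\le\beta\le2$,
\begin{equation}\label{eq:old}
\|f-f_N\|_2^2\lesssim
\begin{cases}N^{-\alpha/2+\tau(\alpha)},&\alpha<2,\\ N^{-1}(\log N)^2,&\alpha=2,\end{cases}
\qquad
\tau(\alpha)=\frac{3(2-\alpha)(\alpha-1)(\alpha+2)}{2(9\alpha^2+17\alpha-10)}.
\end{equation}
They ask in \cite[\S11.3]{KLL} whether $\tau(\alpha)$ can be removed, possibly at the price of
logarithms, and whether the benchmark can be reached when $\beta<\alpha$.

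Theorem~\ref{thm:main} answers both questions. For the same systems, under weaker assumptions on
the generators, and for all $d\ge3$, $1<\alpha\le2$, and $\beta>0$, it gives
\begin{equation}\label{eq:new}
\|f-f_N\|_2^2\lesssim N^{-s},\qquad s:=\min\Bigl\{\frac{\alpha}{d-1},\frac{2\beta}{d}\Bigr\}.
\end{equation}
In particular, the rate in the model case $d=3$, $\alpha=\beta=2$ is $N^{-1}$.

\subsection{Other results on cartoon-like functions}
For $\alpha=\beta=2$, Guo and Labate \cite{GL12} obtained the rate $N^{-1}(\log N)^2$ in $\R^3$ with
a band-limited Parseval frame of shearlets. Flinth and Sch\"afer \cite{FS} derived from this an
almost optimal rate for a large class of three-dimensional systems. To our knowledge these
results and \eqref{eq:old} are the best previous bounds for thresholding in a fixed frame in
$\R^3$.

In the plane, the rate $N^{-2}(\log N)^3$ for $C^2$ cartoons is due to Cand\`es and Donoho
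\cite{CD} for curvelets, and to Guo and Labate \cite{GL07} and Kutyniok and Lim \cite{KL11} for
shearlets. A smaller power of the logarithm is obtained in \cite{KL16}. Grohs, Keiper, Kutyniok,
and Sch\"afer \cite{GKKS} proved the rate $N^{-\alpha}(\log N)^{1+\alpha}$ for $C^\alpha$ cartoons,
and Sch\"afer \cite{Sch} showed that curvelet-type systems do not profit from smoothness beyond
$C^2$.

\subsection{The role of the dimension}
The following heuristic, which is not used in the proofs, explains the improvement. At scale $j$,
consider a cube of side $2^{-j/2}$ on the surface. About $K^d$ shearlets meet the surface in this
cube and have a shear parameter at distance about $K$ from the tangential one. Relative to the
tangential coefficients, each of their coefficients is $O(K^{-\alpha-1})$, and the proof of
\eqref{eq:old} rests on this bound. But the sum of their squares is only $O(K^{-2\alpha})$, so a
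typical coefficient has size at most $K^{-\alpha-d/2}$. The two exponents agree for $d=2$. For
$d\ge3$ the second is better, and the sum over scales becomes a convergent geometric series. We
therefore estimate sums of coefficients instead of single ones. Most of the work goes into doing
so where several surfaces meet.

\subsection{Outline}
Section~\ref{sec:model} defines the model class, and Section~\ref{sec:lower} gives a lower bound
valid for all frames. The shearlet systems are recalled in Section~\ref{sec:shearlets}. The main
theorem is stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:L2}
to~\ref{sec:proof}. Section~\ref{sec:ext} treats band-limited generators and dimension two.

\subsection{Notation}
We put $n=d-1$, $x=(x_1,x')\in\R\times\R^n$, $\jb t=(1+|t|^2)^{1/2}$, and
$\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. If $\beta=q+\theta$ with $q\in\Z$ and $0<\theta\le1$,
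then $C^\beta$ consists of the functions with bounded derivatives up to order $q$ whose derivatives
of order $q$ are $\theta$-H\"older. We write $\Delta_z^2u=u(\cdot+z)-2u+u(\cdot-z)$.

For $v\ne0$ let $\pi_v$ be the orthogonal projection onto $v^\perp$. The quantity
$\angle(u,v):=\|\pi_u-\pi_v\|$ is the sine of the angle between the lines $\R u$ and $\R v$, and it
satisfies the triangle inequality. Constants implied by $\lesssim$, $\asymp$, and $O(\cdot)$ may
depend on the parameters of the model class and on the representation system, but not on the
function being approximated or on the scale.

\section{The cartoon-like model class}\label{sec:model}
Fix $\alpha\in(1,2]$ and $\nu>0$. A \emph{defining function} is a function
$\Phi(x)=x\cdot e-E(\pi_ex)$ on $\R^d$, where $e$ is a unit vector and $E\in C^1(e^\perp)$ is
real-valued with
\[
|\nabla E(y)|\le\nu,\qquad |\nabla E(y)-\nabla E(\tilde y)|\le\nu|y-\tilde y|^{\alpha-1}.
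\]
Its zero set is a rotated $C^\alpha$ graph. We have $1\le|\nabla\Phi|\le1+\nu$ and
$\Phi(x+te)=\Phi(x)+t$. Consequently, for fixed $C$ and $0<r\le1$,
\begin{equation}\label{eq:cover}
\{x:|x|\le C,\ |\Phi(x)|\le Cr\}\ \text{ is covered by $O(r^{-n})$ balls of radius $r$.}
\end{equation}

\begin{definition}\label{def:class}
Let $\beta,\mu>0$ and $L\in\mathbb N$. The class $\cE^\beta_{\alpha,L}(\R^d)$ consists of all
$f=f_0+f_1\chi_B$ such that $\|f_0\|_{C^\beta},\|f_1\|_{C^\beta}\le\mu$, both $\supp f_0$ and $B$
lie in $[0,1]^d$, and
\[
\pa B\subset\{\Phi_1=0\}\cup\dots\cup\{\Phi_L=0\}
\]
for some defining functions $\Phi_1,\dots,\Phi_L$.
\end{definition}

In \cite{KLL} the patches of $\pa B$ are introduced through radius functions, and they enter the
proofs \cite[\S\S8 and 10]{KLL} as graphs of $C^\alpha$ functions. We have taken the latter
description as the definition. We assume nothing about the topology of $B$ or about the
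intersections of the graphs. These may be tangential, and they may have infinitely many components.

\section{Optimality bound for sparse approximations}\label{sec:lower}
Let $(\sigma_\lambda)$ be a frame for $L^2(\R^d)$ with bounds $C_-\le C_+$ and canonical dual
$(\tilde\sigma_\lambda)$. Let $c_1^*(f)\ge c_2^*(f)\ge\cdots$ be the numbers
$|\ip f{\sigma_\lambda}|$ in decreasing order, and let $f_N$ be the sum of
$\ip f{\sigma_\lambda}\tilde\sigma_\lambda$ over the indices of the $N$ largest. Since the dual has
upper frame bound $1/C_-$,
\begin{equation}\label{eq:tail}
\|f-f_N\|_2^2\le C_-^{-1}e_N(f),\qquad e_N(f):=\sum_{i>N}c_i^*(f)^2 .
\end{equation}
The exponent $s$ in \eqref{eq:new} is the benchmark of \cite[\S3]{KLL}, derived there by Donoho's
hypercube method \cite{Don01} for dictionaries with polynomial depth search. As we are concerned
with logarithms, we record a lower bound that is exact up to constants. It combines the hypercubes
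of \cite{Don01,KLL} with a lower bound of the type due to Kashin \cite{Kas}; see also \cite{KK}.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and $L\ge2d$. For every frame for $L^2(\R^d)$ we have
$\sup\{e_N(f):f\in\cE^\beta_{\alpha,L}(\R^d)\}\gtrsim N^{-s}$.
\end{proposition}

\begin{proof}
Let $q\in\mathbb N$, let $\kappa>0$ be a small constant, and let $b\ge0$ be a nonzero smooth
function supported in the open unit cube of $\R^n$ or $\R^d$, as appropriate. For
$\epsilon_i\in\{0,1\}$, with $i$ ranging over $\{0,\dots,q-1\}^n$ or $\{0,\dots,q-1\}^d$, consider
\[
\mu\chi_B,\quad B=\Bigl\{x\in[0,1]^d:x_1\le\tfrac12+\kappa q^{-\alpha}\sum_i\epsilon_ib(qx'-i)\Bigr\},
\qquad\text{or}\qquad \kappa q^{-\beta}\sum_i\epsilon_ib(qx-i),
\]
according as $s=\alpha/n$ or $s=2\beta/d$. These functions belong to the class. They have the form
$f_*+\sum_{i=1}^M\epsilon_iu_i$ with $M=q^n$ or $M=q^d$, where the $u_i$ are orthogonal and have a
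common norm $\eta$ with $M\eta^2\asymp M^{-s}$.

Let $u=\sum\pm u_i$ with independent uniform signs. Put $X_\lambda=|\ip u{\sigma_\lambda}|^2$ and
$a_\lambda=\mathbb EX_\lambda=\sum_i|\ip{u_i}{\sigma_\lambda}|^2$. Then
$a_\lambda\le\eta^2\|\sigma_\lambda\|_2^2\le C_+\eta^2$, $\sum_\lambda a_\lambda\ge C_-M\eta^2$, and
$\mathbb EX_\lambda^2\le3a_\lambda^2$. Let $T=\frac32C_+\eta^2$. From $\min(X,T)\ge X-X^2/(4T)$ we
get $\mathbb E\min(X_\lambda,T)\ge a_\lambda/2$. Hence, for some choice of signs,
\[
e_{2N}(u)\ge\sum_\lambda\min(X_\lambda,T)-2NT\ge(\tfrac12C_-M-3C_+N)\eta^2 .
\]
This is $\gtrsim N^{-s}$ if we choose $q$ with $12NC_+/C_-\le M\lesssim N$. Finally, $u=f^+-f^-$ for
two members $f^\pm$ of the class, and $e_{2N}(u)\le2e_N(f^+)+2e_N(f^-)$.
\end{proof}

In particular, no frame satisfies $c_N^*(f)=o(N^{-(1+s)/2})$ uniformly on the class.

\section{Hybrid shearlets}\label{sec:shearlets}
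We use the pyramid-adapted systems of \cite[\S4]{KLL}, written in dimension $d$. For an integer
$j\ge0$ put
\[
h=2^{-j/2},\qquad w=h^\alpha,\qquad R=h/w,\qquad V=wh^n .
\]
Up to constants these are the length, width, aspect ratio, and volume of a shearlet of scale $j$.
Their dependence on $j$ is suppressed. Let $A_j=\diag(w^{-1},h^{-1},\dots,h^{-1})$ and
$S_kx=(x_1+k\cdot x',x')$. Fix $c_1,c_2>0$, and put $\Gamma=c_1\Z\times c_2\Z^n$ and
$\cK_j=\{k\in\Z^n:|k|_\infty\le\lceil R\rceil\}$. A generator $\psi$ gives rise to the functions
\[
\psi_\lambda=V^{-1/2}\psi(S_kA_j\cdot-m),\qquad
\lambda=(j,k,m)\in\Lambda_j:=\{j\}\times\cK_j\times\Gamma .
\]

\begin{definition}
The \emph{hybrid shearlet system} generated by $\phi,\psi^1,\dots,\psi^d$ consists of the functions
$\phi(\cdot-m)$, $m\in c_1\Z^d$, and, for each $\iota=1,\dots,d$, of the functions
$\psi^\iota_\lambda$, $\lambda\in\bigcup_{j\ge0}\Lambda_j$, with the variables $x_1$ and $x_\iota$
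interchanged. A generator $\psi$ is \emph{$(\delta,\gamma)$-feasible} if
\begin{equation}\label{eq:feasible}
|\hat\psi(\xi)|\lesssim\min\{1,|\xi_1|^\delta\}\prod_{i=1}^d\jb{\xi_i}^{-\gamma}.
\end{equation}
\end{definition}

Frames of this form with compactly supported feasible generators are constructed for $d=3$ in
\cite[\S5]{KLL}. Appendix~\ref{app} gives an example for every $d\ge3$.

\section{Optimal sparsity of shearlets}\label{sec:main}
\subsection{The main result}
\begin{theorem}\label{thm:main}
Let $d\ge3$, $\alpha\in(1,2]$, $\beta>0$, and $s=\min\{\alpha/(d-1),2\beta/d\}$. Let
$\phi,\psi^1,\dots,\psi^d\in L^2(\R^d)$ be compactly supported, and let each $\psi^\iota$ be
$(\delta,\gamma)$-feasible with $\delta>d$ and $\gamma>3$. Then for all $L,\nu,\mu$ there is a
constant $C$ such that the shearlet coefficients of every $f\in\cE^\beta_{\alpha,L}(\R^d)$ satisfy
\begin{equation}\label{eq:decay}
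c_N^*(f)\le CN^{-(1+s)/2}\qquad\text{for all }N\ge1 .
\end{equation}
If the system is a frame, then also $\|f-f_N\|_2^2\le CN^{-s}$.
\end{theorem}

For $d=3$ and $\beta\ge3\alpha/4$ this reads $c_N^*(f)\lesssim N^{-(\alpha+2)/4}$ and
$\|f-f_N\|_2^2\lesssim N^{-\alpha/2}$. Theorems~6.1 and~6.2 of \cite{KLL} assume
\eqref{eq:feasible} with $\delta>8$ and $\gamma\ge4$, together with conditions on derivatives of
Fourier transforms. Thus Theorem~\ref{thm:main} applies to every system considered there. For a
frame and $L\ge2d$, Proposition~\ref{prop:lower} and \eqref{eq:decay} give the two-sided estimate
$\sup_fe_N(f)\asymp N^{-s}$.

\subsection{General organization of the proof}\label{sec:org}
Only $O(1)$ translates of $\phi$ have a nonzero coefficient, and these coefficients are bounded.
The class is invariant under permutations of the coordinates, so it suffices to treat one family
$(\psi_\lambda)$. Moreover $f_0=f_0\chi_{[0,1]^d}$, and the boundary of the cube lies in $2d$
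hyperplanes. We may therefore assume that
\[
f=g\chi_B,\qquad \|g\|_{C^\beta}\lesssim1,\qquad \supp g\subset[-1,2]^d .
\]
With $c_\lambda=\ip f{\psi_\lambda}$, the estimate \eqref{eq:decay} amounts to
\begin{equation}\label{eq:goal}
\#\{\lambda:|c_\lambda|>\eps\}\lesssim\eps^{-p}\quad\text{for all }\eps>0,\qquad p=\frac2{1+s}.
\end{equation}
Until the last step of Section~\ref{sec:proof} we assume that $\beta$ has the critical value
\[
\beta=\beta_0:=\frac{\alpha d}{2n},\qquad\text{so that}\quad \alpha-1<\beta\le\frac32,\quad
p=\frac{2n}{n+\alpha}=\frac{2d}{2\beta+d}.
\]

Since $\gamma>3$, the derivatives $\pa^\kappa\psi$ with $\kappa\in\{0,1,2\}^d$ are continuous. Since
$\delta>d$, we have $\int x_1^q\psi(x)\,dx_1=0$ for $0\le q\le d$. Integrating $d+1$ times in $x_1$
we find
\begin{equation}\label{eq:Theta}
\psi=\pa_1^{d+1}\Theta,\qquad\supp\Theta\subset[-C_\psi,C_\psi]^d,
\end{equation}
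where $\pa^\kappa\Theta$ is continuous whenever $\kappa_1\le d+1$ and
$\kappa_2,\dots,\kappa_d\le2$. The support of $\psi_\lambda$ lies in the parallelepiped
$\Pi_\lambda=(S_kA_j)^{-1}(m+[-C_\psi,C_\psi]^d)$, which has diameter $O(h)$ and volume $\asymp V$.
For fixed $(j,k)$ these sets have bounded overlap, and $\#\cK_j\asymp R^n$. Hence
\begin{equation}\label{eq:trivial}
|c_\lambda|\le C_*V^{1/2},\qquad\#\{\lambda\in\Lambda_j:c_\lambda\ne0\}\lesssim R^n/V=w^{-d}
\end{equation}
for some constant $C_*$.

Let $\Lambda_j^\pa=\{\lambda\in\Lambda_j:\Pi_\lambda\cap\pa B\ne\emptyset\}$. The coefficients
outside $\Lambda_j^\pa$ are handled by an $\ell^2$ estimate in Section~\ref{sec:L2}. Inside
$\Lambda_j^\pa$, we simply count the shearlets that are nearly tangent to one of the surfaces. For
the others we replace $B$ by a locally polyhedral set. The error made in doing so is small in
$\ell^2$, and the coefficients of the polyhedral set are small in $\ell^1$. This is carried out in
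Section~\ref{sec:disc}, and the three contributions are balanced in Section~\ref{sec:proof}.

\section{Energy estimates and coefficients away from the discontinuity surface}\label{sec:L2}
Write $T_ju=(\ip u{\psi_\lambda})_{\lambda\in\Lambda_j}$.

\begin{lemma}\label{lem:L2}
For $u\in L^2(\R^d)$ the following hold.
\begin{enumerate}
\item[(i)] $\sum_{j\ge0}\|T_ju\|_{\ell^2}^2\lesssim\|u\|_2^2$.
\item[(ii)] $\|T_ju\|_{\ell^2}\lesssim\sup_{|z|\le w}\|\Delta_z^2u\|_2$.
\item[(iii)] If $|u|\le1$, $u$ is supported in a fixed ball, and $u=0$ where $\min_i|\Phi_i|>\tau$,
then $\|T_ju\|_{\ell^2}^2\lesssim\tau^2/w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(y)=G_{j,k}(y)=\ip u{V^{-1/2}\psi(S_kA_j\cdot-y)}$. Let $G^\flat$ be equal to $G(m)$ on
$m+[0,c_1)\times[0,c_2)^n$ for each $m\in\Gamma$. In one variable, sampling with step $c$ satisfies
$\|G^\flat-G\|_2\le c\|G'\|_2$. Applying this in each variable gives
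\begin{equation}\label{eq:sample}
\|G^\flat-G\|_2\le\sum_{0\ne\kappa\in\{0,1\}^d}\max(c_1,c_2)^{|\kappa|}\|\pa^\kappa G\|_2 .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|\pa^\kappa G\|_2^2=\int|\hat u(\xi)|^2\,|(2\pi\zeta)^\kappa\hat\psi(\zeta)|^2d\xi,\qquad
\zeta=(w\xi_1,\,h\xi'-kw\xi_1).
\end{equation}
As $|k|\lesssim R$, we have $|w\xi|\lesssim|\zeta|$, and so $\jb{w\xi}\lesssim\prod_i\jb{\zeta_i}$.
Also $\sum_{k\in\Z^n}\prod_{i\ge2}\jb{\zeta_i}^{4-2\gamma}\lesssim(1+|\zeta_1|^{-1})^n$. Since
$2\delta-n\ge4$, we conclude from \eqref{eq:feasible} that
\begin{equation}\label{eq:weight}
\|T_ju\|_{\ell^2}^2\lesssim\sum_{k\in\cK_j}\sum_{\kappa\in\{0,1\}^d}\|\pa^\kappa G_{j,k}\|_2^2
\lesssim\int|\hat u(\xi)|^2\,\frac{\min\{1,|w\xi|^4\}}{1+|w\xi|^2}\,d\xi .
\end{equation}
Summation over $j$ gives (i). Part (ii) follows because $\min\{1,|w\xi|^4\}$ is comparable to the
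mean of $|e^{2\pi iz\cdot\xi}-1|^4$ over $|z|\le w$.

For (iii) we split $u$ into $L$ parts and assume that $u=0$ where $|\Phi|>\tau$, for a single
defining function $\Phi$ with direction $e$. On each line parallel to $e$, the function $u$ is then
supported in an interval of length $2\tau$, so its one-dimensional Fourier transform is bounded by
$2\tau$. We bound the weight in \eqref{eq:weight} by $(1+w^2(\xi\cdot e)^2)^{-1}$ and apply
Plancherel's theorem in $e^\perp$. This gives
$\|T_ju\|_{\ell^2}^2\lesssim\tau^2\int_\R(1+w^2t^2)^{-1}dt\lesssim\tau^2/w$.
\end{proof}

If $\lambda\notin\Lambda_j^\pa$, then $\chi_B$ is constant on $\Pi_\lambda$, so
$|c_\lambda|\le|\ip g{\psi_\lambda}|$. By (ii),
\begin{equation}\label{eq:far}
\sum_{\lambda\in\Lambda_j\setminus\Lambda_j^\pa}|c_\lambda|^2\lesssim w^{2\beta}.
\end{equation}

\section{Coefficients associated with the discontinuity surface}\label{sec:disc}
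The scale $j$ is fixed in this section. Put $\xi_k=(R,k)\in\R^d$, so that $|\xi_k|\asymp R$ for
$k\in\cK_j$. For a function $\theta$ on $\R^d$ we write
\[
\theta_{k,m}(x)=\theta(h^{-1}\xi_k\cdot x-m_1,\ h^{-1}x'-m'),\qquad\text{so that}\quad
\psi_\lambda=V^{-1/2}\psi_{k,m}.
\]
For every unit vector $\omega$ and every $K\ge1$,
\begin{equation}\label{eq:diam}
\{k\in\cK_j:|\pi_\omega\xi_k|\le K\}\ \text{ has diameter }O(K).
\end{equation}
This is clear if $K>R/2$. Otherwise, if $k$ lies in the set, the first coordinate of $\xi_k$ gives
$|(\xi_k\cdot\omega)\omega_1|\ge R/2$, so $|\omega_1|\gtrsim1$. If $\tilde k$ is another element, then
$v=\xi_k-\xi_{\tilde k}$ has $v_1=0$. Hence $|(v\cdot\omega)\omega_1|\le|\pi_\omega v|\le2K$, and
$|v|\lesssim K$.

\subsection{Polyhedral discontinuities}
By a \emph{polytope} we mean a compact convex set defined by $O(1)$ affine inequalities. Integrals
over it refer to the Lebesgue measure of its affine hull. A \emph{slab} is the closed region between
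two parallel hyperplanes. An \emph{$r$-bump} is a smooth function $a$ whose support has diameter
$O(r)$ and which satisfies $\|\pa^\kappa a\|_\infty\le C_\kappa r^{-|\kappa|}$ for all $\kappa$. We
put $\Psi=\pa_1^d\Theta$, so that $\pa_1\Psi=\psi$.

The first lemma is an analogue of the logarithmic $L^1$ bounds for Fourier transforms of polytopes;
see Brandolini, Colzani, and Travaglini \cite{BCT}. Iterating the divergence theorem over the faces
is a standard technique in that subject.

\begin{lemma}\label{lem:poly}
Let $0<r\le h$, let $a$ be an $r$-bump, and let $P$ be a polytope of diameter $O(h)$. Let
$\theta\in\{\psi,\Psi,\pa_2\Psi,\dots,\pa_d\Psi\}$, and let $\cK\subset\cK_j$ have diameter $O(K)$,
where $K\ge2$. Then
\[
\sum_{k\in\cK}\sum_{m\in\Gamma}\Bigl|\int_Pa\,\theta_{k,m}\Bigr|\lesssim h^n\log^nK\cdot
\begin{cases}
1&\text{if }\dim P=n,\\
w&\text{if }\dim P=d,\\
\tau&\text{if $\dim P=d$ and $O(1)$ slabs of width $O(\tau)$ cover $P$.}
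\end{cases}
\]
\end{lemma}

\begin{proof}
The third case follows from the first. Indeed, the boundaries of the slabs cut $P$ into $O(1)$
polytopes, each inside one slab, and we slice each of these parallel to its slab.

Let $q=\dim P\in\{n,d\}$. Only $O(1)$ values of $m'$ contribute, and we fix one. With inequalities
between vectors understood coordinatewise,
\[
a(x)=\int_{v\le x}\pa_1\cdots\pa_da(v)\,dv,\qquad
\theta(t,y)=\int_{z\le y}\pa_2\cdots\pa_d\theta(t,z)\,dz .
\]
Here $\|\pa_1\cdots\pa_da\|_1\lesssim1$, and $z$ ranges over a fixed cube. For fixed $v$ and $z$, the
conditions $x\ge v$ and $h^{-1}x'-m'\ge z$ replace $P$ by a smaller polytope that does not depend on
$k$ or $m_1$. After the substitution $x\mapsto hx$, it is therefore enough to prove
\begin{equation}\label{eq:ridge}
\sum_{k\in\cK}\sum_{m_1\in c_1\Z}\Bigl|\int_P\eta(\xi_k\cdot x-m_1)\,dx\Bigr|\lesssim R^{n-q}\log^nK
\end{equation}
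for $q$-dimensional polytopes $P$ of diameter $O(1)$ and $\eta=\pa_2\cdots\pa_d\theta(\cdot,z)$. By
\eqref{eq:Theta}, $\eta$ and its first $d$ primitives are continuous, uniformly bounded, and
supported in a fixed interval.

We claim that each polytope $P$ of diameter $O(1)$ and of any dimension $q\ge0$ has a nonempty
family $\cU(P)$ of $O(1)$ orthonormal bases of its direction space such that
\begin{equation}\label{eq:flag}
\sum_{m_1}\Bigl|\int_P\eta(\xi\cdot x-m_1)\,dx\Bigr|\lesssim\sum_{U\in\cU(P)}\prod_{u\in U}\jb{\xi\cdot u}^{-1}
\qquad(\xi\in\R^d),
\end{equation}
whenever $\eta$ and its first $q$ primitives have the properties just listed. For $q=0$ this holds
with the empty basis. For $q\ge1$, let $\omega_F$ be the outer unit normal of a facet $F$ within the
affine hull of $P$. Let $\cU(P)$ consist of the bases $U\cup\{\omega_F\}$ with $U\in\cU(F)$. Denote
by $\xi_P$ the projection of $\xi$ onto the direction space of $P$. If $|\xi_P|\le1$, the left side
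of \eqref{eq:flag} is $O(1)$ and the right side is $\gtrsim1$. Otherwise let $\eta_1$ be the
primitive of $\eta$. The divergence theorem gives
\[
\int_P\eta(\xi\cdot x-m_1)\,dx=\sum_F\frac{\xi\cdot\omega_F}{|\xi_P|^2}\int_F\eta_1(\xi\cdot x-m_1)\,dx .
\]
The coefficients are $O(\jb{\xi\cdot\omega_F}^{-1})$, so \eqref{eq:flag} follows by induction on $q$.

If $q=n$, we complete each basis by a unit vector $u_d$ and use
$1\lesssim R\jb{\xi_k\cdot u_d}^{-1}$. In both cases \eqref{eq:ridge} is thus reduced to
\begin{equation}\label{eq:lattice}
\sum_{k\in\cK}\prod_{i=1}^d\jb{\xi_k\cdot u_i}^{-1}\lesssim R^{-1}\log^nK
\end{equation}
for an arbitrary orthonormal basis $u_1,\dots,u_d$ of $\R^d$. Since
$R=\sum_i(\xi_k\cdot u_i)(u_i)_1$, each $k$ admits an index $l$ with
$(\xi_k\cdot u_l)(u_l)_1\ge R/d$. Then $|\xi_k\cdot u_l|\gtrsim R$ and $|(u_l)_1|\gtrsim1$. Consider
the $k$ belonging to one $l$. The linear part of the map $k\mapsto(\xi_k\cdot u_i)_{i\ne l}$ is a
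submatrix of an orthogonal matrix, with norm at most $1$ and determinant $\pm(u_l)_1$. The images
of these $k$ are therefore separated by a fixed distance, and they lie in a cube of side $O(K)$ in
$\R^n$. The sum of $\prod_i\jb{y_i}^{-1}$ over such points $y$ is $O(\log^nK)$, which proves
\eqref{eq:lattice}.
\end{proof}

If all relevant facets are nearly parallel, one more integration by parts gives decay in the shear
parameter.

\begin{lemma}\label{lem:flat}
Let $0<r\le h$, let $a$ be an $r$-bump, and let $P$ be a $d$-dimensional polytope of diameter
$O(h)$. Assume that $r=h$ or that $O(1)$ slabs of width $O(r^\alpha)$ cover $P$. Let $\omega$ be a
unit vector and $M\ge1$, and assume that $\angle(\omega_F,\omega)\lesssim Mr^{\alpha-1}$ for every
facet $F$ of $P$ that meets $\supp a$. Put $J_k=\sum_m|\int_Pa\,\psi_{k,m}|$ for $k\in\cK_j$. Then
for $K\ge2$,
\[
\sum_{|\pi_\omega\xi_k|\le K}J_k\lesssim r^\alpha h^n\log^nK,\qquad
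\sum_{|\pi_\omega\xi_k|\ge K/2}J_k\lesssim\frac{Mh}{Kr}\,r^\alpha h^n\log^nK .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:diam} and Lemma~\ref{lem:poly}. For the second, let
$v=\pi_\omega\xi_k/|\pi_\omega\xi_k|$. Then
$h\,\pa_v(\Psi_{k,m})=|\pi_\omega\xi_k|\,\psi_{k,m}+\sum_{i\ge2}v_i(\pa_i\Psi)_{k,m}$, and hence
\[
|\pi_\omega\xi_k|\int_Pa\,\psi_{k,m}=h\sum_F(v\cdot\omega_F)\int_Fa\,\Psi_{k,m}
-\frac hr\sum_{i=1}^dv_i\int_P(r\pa_ia)\Psi_{k,m}-\sum_{i=2}^dv_i\int_Pa\,(\pa_i\Psi)_{k,m}.
\]
As $v\perp\omega$, we have $|v\cdot\omega_F|\lesssim Mr^{\alpha-1}$ for the facets that contribute.
Moreover $|v_i|\le1$, and $r\pa_ia$ is an $r$-bump. By \eqref{eq:diam} and Lemma~\ref{lem:poly}, for
$K'\ge1$,
\[
\sum_{K'\le|\pi_\omega\xi_k|\le2K'}J_k\lesssim\frac{\log^n(2K')}{K'}
\Bigl(hMr^{\alpha-1}h^n+\frac hr\,r^\alpha h^n+r^\alpha h^n\Bigr).
\]
We sum this over $K'=K/2,K,2K,\dots$.
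\end{proof}

\subsection{Polyhedral approximation of $B$}\label{sec:approx}
We approximate $B$ on small cubes by polyhedral sets, in the spirit of wedgelets \cite{Don99}. For
$0<r\le1$ let $\cD_r$ be the family of open cubes $Q=z_Q+(-r,r)^d$ with $z_Q\in r\Z^d$. Fix a smooth
$\varphi\ge0$ with compact support in $(-1,1)^d$ and $\sum_{z\in\Z^d}\varphi(\cdot-z)=1$, and put
$\varphi_Q=\varphi((\cdot-z_Q)/r)$. Let $\Phi_{i,Q}$ be the affine Taylor polynomial of $\Phi_i$ at
$z_Q$. With $C_1=\nu d$ we have $|\Phi_i-\Phi_{i,Q}|\le C_1r^\alpha$ on $Q$.

The hyperplanes $\{\Phi_{i,Q}=0\}$ cut $Q$ into at most $2^L$ open convex \emph{cells}. The part of a
cell where $\min_i|\Phi_{i,Q}|>C_1r^\alpha$ is convex and does not meet $\pa B$, so $\chi_B$ is
constant on it. Let $b_Q$ equal this constant on the whole cell. Put $b_Q=0$ on cells for which
that part is empty, and on the hyperplanes. Then
\begin{equation}\label{eq:agree}
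b_Q(x)=\chi_B(x)\qquad\text{if }x\in Q\text{ and }\min_i|\Phi_i(x)|>2C_1r^\alpha .
\end{equation}
For a large constant $C_0$, define
\[
\cB_r=\{Q\in\cD_r:|z_Q|\le C_0,\ \min_i|\Phi_i(z_Q)|\le C_0r\},\qquad
X_r=\sum_{Q\in\cD_r}\varphi_Qb_Q,\qquad X_r^\pa=\sum_{Q\in\cB_r}\varphi_Qb_Q .
\]
By \eqref{eq:cover}, $\#\cB_r\lesssim r^{-n}$. Note that $b_Q=0$ if $Q$ does not meet $[0,1]^d$. In
view of this and \eqref{eq:agree}, we can fix $C_0$ so that the following hold.
\begin{itemize}
\item If $Q\in\cD_r\setminus\cB_r$, then $b_Q$ is constant. If also $2r\le1$, then $b_Q=b_{Q'}$ on
$Q\cap Q'$ for all $Q'\in\cD_{2r}$.
\item If $Q\in\cD_h$ meets $\Pi_\lambda$ for some $\lambda\in\Lambda_j^\pa$, then $Q\in\cB_h$.
\end{itemize}

We next measure the angles at which the surfaces meet in a cube $Q\in\cB_r$. Let
\[
Z_i=\{x\in Q:|\Phi_i(x)|\le8C_1r^\alpha\},
\]
and call $i$ and $l$ \emph{linked} in $Q$ if $i=l$ or $Z_i\cap Z_l\ne\emptyset$. The classes of the
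equivalence relation generated by linking are called \emph{clusters}. For a cluster $I$ put
$Z_I=\bigcup_{i\in I}Z_i$. These sets are pairwise disjoint and relatively closed in $Q$. Define
\[
M_Q=1+r^{1-\alpha}\max\{\angle(\nabla\Phi_i(z_Q),\nabla\Phi_l(z_Q)):i,l\text{ linked in }Q\}.
\]
If $i$ and $l$ lie in the same cluster and $x,y$ are within distance $O(r)$ of $Q$, the triangle
inequality gives
\begin{equation}\label{eq:cluster}
\angle(\nabla\Phi_i(x),\nabla\Phi_l(y))\lesssim M_Qr^{\alpha-1}.
\end{equation}
The following lemma says that large angles are rare. It is the reason why no transversality
assumption is needed.

\begin{lemma}\label{lem:angles}
We have $\sum_{Q\in\cB_r}M_Q^{1/2}\lesssim r^{-n}$.
\end{lemma}

\begin{proof}
Fix $i\ne l$ and $M\ge1$, and put $t=Mr^{\alpha-1}$. Let $\mathcal C$ be the set of $Q\in\cB_r$ in
which $i$ and $l$ are linked and $t\le\angle(\nabla\Phi_i(z_Q),\nabla\Phi_l(z_Q))\le2t$. It suffices
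to show $\#\mathcal C\lesssim r^{-n}/M$, since we can then sum over $M=1,2,4,\dots$ and over $i,l$.

Let $\kappa\in(0,1)$ be a small constant, fixed below. We may assume $t\le1$, and also
$\kappa M\ge1$ because $\#\cB_r\lesssim r^{-n}$. Put $\ell=(\kappa t)^{1/(\alpha-1)}\le1$. As
$\alpha\le2$, we have $\ell/r\ge\kappa M\ge1$. For each $Q\in\mathcal C$ choose
$x_Q\in Z_i\cap Z_l$. By \eqref{eq:cover}, these points lie in $O(\ell^{-n})$ balls of radius $\ell$.

Consider one such ball, and let $z=z_{Q_0}$ for some $Q_0\in\mathcal C$ with $x_{Q_0}$ in the ball.
On the ball, $\nabla\Phi_i$ and $\nabla\Phi_l$ differ from their values at $z$ by $O(\kappa t)$. Any
two chosen points $x,y$ in the ball therefore satisfy
\[
|\nabla\Phi_i(z)\cdot(x-y)|+|\nabla\Phi_l(z)\cdot(x-y)|\lesssim r^\alpha+\kappa t|x-y| .
\]
Let $W$ be the orthogonal projection onto the plane spanned by $\nabla\Phi_i(z)$ and
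$\nabla\Phi_l(z)$. These vectors have length $\asymp1$, and the sine of their angle is at least $t$.
Since $r^\alpha/t\le r$, it follows that $|W(x-y)|\lesssim r+\kappa|x-y|$, with a constant
independent of $\kappa$. We fix $\kappa$ so small that this implies
$|x-y|\lesssim r+|(\mathrm{Id}-W)(x-y)|$. The range of $\mathrm{Id}-W$ has dimension $n-1$, so the
ball contains $x_Q$ for only $O((\ell/r)^{n-1})$ cubes $Q$. Thus
$\#\mathcal C\lesssim\ell^{-n}(\ell/r)^{n-1}=r^{-n}\,r/\ell\lesssim r^{-n}/M$.
\end{proof}

\subsection{General piecewise $C^\alpha$ discontinuities}
Let $K\ge2$. We call $\lambda=(j,k,m)\in\Lambda_j^\pa$ \emph{$K$-tangential} if there are $i$ and
$x\in\Pi_\lambda$ with
\begin{equation}\label{eq:tangential}
|\Phi_i(x)|\le8C_1w\qquad\text{and}\qquad|\pi_{\nabla\Phi_i(x)}\xi_k|<K .
\end{equation}
Let $\Lambda_{j,K}$ be the set of all other indices in $\Lambda_j^\pa$.

\begin{lemma}\label{lem:count}
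There are $O(h^{-n}K^d)$ indices of scale $j$ that are $K$-tangential.
\end{lemma}

\begin{proof}
Fix $i$. The points $x$ occurring in \eqref{eq:tangential} lie in $O(h^{-n})$ balls of radius $h$
whose centers $z$ satisfy $|\Phi_i(z)|\le8C_1w$. Fix one ball, and let $\omega$ be the direction of
$\nabla\Phi_i(z)$. Since $Rh^{\alpha-1}=1$, \eqref{eq:tangential} gives
$|\pi_\omega\xi_k|\lesssim K$. By \eqref{eq:diam} this leaves $O(K^n)$ values of $k$. There are
$O(1)$ values of $m'$. Finally $|\omega\cdot(x-z)|\lesssim w$ by Taylor's formula, so
$|\xi_k\cdot(x-z)|\lesssim Rw+Kh\lesssim Kh$. As $m_1=h^{-1}\xi_k\cdot x+O(1)$, there are $O(K)$
values of $m_1$ for each $k$.
\end{proof}

If $K>\max_{k\in\cK_j}|\xi_k|$, then $\Lambda_{j,K}$ is empty. In estimating sums over
$\Lambda_{j,K}$ we may therefore assume $K\lesssim R$. We use the abbreviations
\[
[u]_K=\sum_{(j,k,m)\in\Lambda_{j,K}}|\ip u{\psi_{k,m}}|,\qquad
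H(r)=r^{\alpha-n}h^n\Bigl(\frac h{Kr}\Bigr)^{1/2}\log^nK .
\]
Let $g_r$ be the convolution of $g$ with a fixed even, compactly supported mollifier at scale $r$.
Since $g\in C^\beta$ with $\beta<2$, we have the standard estimates
\begin{equation}\label{eq:moll}
\|g-g_r\|_\infty\lesssim r^\beta,\qquad\|\pa^\kappa g_r\|_\infty\le C_\kappa r^{-|\kappa|},\qquad
\|\pa^\kappa(g_r-g_{2r})\|_\infty\le C_\kappa r^{\beta-|\kappa|}.
\end{equation}

\begin{lemma}\label{lem:l1}
For $w\lesssim r\le h/2$ we have
\[
[g_{2r}(X_r-X_{2r})]_K\lesssim H(r),\qquad[g_hX_h]_K\lesssim H(h),\qquad
[(g_r-g_{2r})X_r^\pa]_K\lesssim H(r).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one cluster.} Let $r\le h$, let $Q\in\cB_r$, and let $I$ be a cluster of $Q$. Let
$\omega$ be the direction of $\nabla\Phi_i(z_Q)$ for some $i\in I$. Suppose that $a$ and $P$ satisfy
the hypotheses of Lemma~\ref{lem:flat} with this $\omega$ and with $M=M_Q$. We claim that
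\begin{equation}\label{eq:piece}
\sum_{\lambda\in\Lambda_{j,K},\ \Pi_\lambda\cap Z_I\ne\emptyset}|\ip{a\chi_P}{\psi_{k,m}}|
\lesssim M_Q^{1/2}r^nH(r).
\end{equation}
Let $c>0$ be a small constant, and suppose first that $M_Qh/r\le cK$. For an index in the sum there
are $i\in I$ and $x\in\Pi_\lambda\cap Z_i$. As the index is not $K$-tangential,
$|\pi_{\nabla\Phi_i(x)}\xi_k|\ge K$. By \eqref{eq:cluster} and $Rr^{\alpha-1}\le1$,
\[
|\pi_\omega\xi_k|\ge K-O(M_Q)\ge K/2
\]
if $c$ is small enough. The second bound of Lemma~\ref{lem:flat}, applied to $\bar a$, now gives
\eqref{eq:piece}. If instead $K':=M_Qh/(cr)>K$, we add the two bounds of that lemma with $K'$ in
place of $K$. The result is $O(r^\alpha h^n\log^nK')$, and
$\log^nK'\lesssim(K'/K)^{1/2}\log^nK$. This again gives \eqref{eq:piece}.

\emph{Step 2: the first estimate.} We have
\[
g_{2r}(X_r-X_{2r})=\sum_{Q\in\cB_r}\sum_{Q'\in\cD_{2r}}a_{Q,Q'}\,(b_Q-b_{Q'}),\qquad
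a_{Q,Q'}=g_{2r}\varphi_Q\varphi_{Q'} .
\]
For each $Q$ there are $O(1)$ nonzero terms, and $a_{Q,Q'}$ is an $r$-bump with compact support in
the open box $U=Q\cap Q'$. The $2L$ hyperplanes $\{\Phi_{i,Q}=0\}$ and $\{\Phi_{i,Q'}=0\}$ cut $U$
into $O(1)$ open convex sets on which $b_Q-b_{Q'}$ is constant. Let $P$ be the closure of one on which
this constant is not zero.

By \eqref{eq:agree} for $Q$ and $Q'$, we have $\min_i|\Phi_i|\le2C_1(2r)^\alpha\le8C_1r^\alpha$ on $P$.
This has two consequences. First, the slabs $\{|\Phi_{i,Q}|\le9C_1r^\alpha\}$ cover $P$. Second, the
connected set $P\cap U$ lies in $Z_I$ for a single cluster $I$ of $Q$. A facet of $P$ that meets $U$
lies in $\{\Phi_{i,Q}=0\}$ or $\{\Phi_{i,Q'}=0\}$ for some $i$. Its points in $U$ then belong to
$Z_i$, which forces $i\in I$. By \eqref{eq:cluster}, the hypotheses of Step~1 hold. Indices with
$\Pi_\lambda\cap Z_I=\emptyset$ contribute nothing, so
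$[a_{Q,Q'}\chi_P]_K\lesssim M_Q^{1/2}r^nH(r)$. We sum over $Q$ by Lemma~\ref{lem:angles}.

\emph{Step 3: the second estimate.} Only cubes $Q\in\cB_h$ contribute. Let $P$ be a cell of such a
cube and $a=g_h\varphi_Q$. By Lemma~\ref{lem:angles} it suffices to show
$[a\chi_P]_K\lesssim M_Q^{1/2}h^nH(h)$.

Write $P=\{x\in Q:\ell_i(x)>0\text{ for }i\in S\}$, where $\ell_i=\pm\Phi_{i,Q}$ and the set $S$ is
minimal. For each cluster $I$ let $P_I=\{x\in Q:\ell_i(x)>0\text{ for }i\in S\cap I\}$. We claim that
the sets $Q\setminus P_I$ are pairwise disjoint. Let $i,l\in S$ lie in different clusters. By
minimality, some point of $Q$ has $\ell_i\le0<\ell_l$. The segment from this point to a point of $P$
contains a point with $\ell_i=0<\ell_l$. The convex set $Q\cap\{\ell_i=0\}$ lies in $Z_i$, so it does
not meet $Q\cap\{\ell_l=0\}\subset Z_l$. Hence $\ell_l>0$ on all of $Q\cap\{\ell_i=0\}$, and
likewise with $i$ and $l$ interchanged. Now suppose a point of $Q$ had $\ell_i\le0$ and
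$\ell_l\le0$. The segment from it to $P$ would contain a point with $\max(\ell_i,\ell_l)=0$, which we
have just excluded. This proves the claim, and so
\[
a\chi_P=a-\sum_I(a-a\chi_{P_I}).
\]
Step~1 applies to $a$ and the closure of $P_I$, with $r=h$. If $\Pi_\lambda\cap Z_I=\emptyset$, then
$\chi_{P_I}$ is constant on the convex set $\Pi_\lambda\cap Q$, and
$|\ip{a\chi_{P_I}}{\psi_{k,m}}|\le|\ip a{\psi_{k,m}}|$. It thus remains to bound $[a]_K$. We have
$\psi_{k,m}=w^{d+1}\pa_1^{d+1}(\Theta_{k,m})$ and $\sum_m|\Theta_{k,m}|\lesssim1$. Integration by
parts and $K\lesssim R$ give
\[
[a]_K\lesssim R^nR^{-d-1}h^d=wh^n/R\lesssim h^nH(h).
\]

\emph{Step 4: the third estimate.} By \eqref{eq:moll}, $r^{-\beta}(g_r-g_{2r})\varphi_Q$ is an
$r$-bump. We apply the second case of Lemma~\ref{lem:poly}, with $\cK=\cK_j$, to each cell of each
$Q\in\cB_r$. Using $\log^n(2R)\lesssim(R/K)^{1/2}\log^nK$, we obtain
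\[
[(g_r-g_{2r})X_r^\pa]_K\lesssim r^{\beta-n}wh^n\log^n(2R)\lesssim r^{\beta+1-\alpha}(w/r)^{1/2}H(r).
\]
This is $O(H(r))$ because $\beta>\alpha-1$ and $w\lesssim r$.
\end{proof}

We can now count the large coefficients at one scale.

\begin{proposition}\label{prop:scale}
Let $\eps>0$ and $t=V^{1/2}/\eps$. Let $K\ge2$, and let $D\in\{1,2,4,\dots\}$ satisfy $D\le K$. Then
\[
\#\{\lambda\in\Lambda_j:|c_\lambda|>\eps\}\lesssim
h^{-n}\Bigl(K^d+t\,\frac{D^{n-\alpha+1/2}}{K^{1/2}}\log^nK+t^2D^{-2\alpha}\Bigr)+\eps^{-2}w^{2\beta}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:far} and Lemma~\ref{lem:count}, we need only count indices in $\Lambda_{j,K}$, and we may
assume $K\lesssim R$. Put $\rho=h/D$, so that $\rho\gtrsim w$. Let $r$ run through
$h/2,h/4,\dots,\rho$; there is no such $r$ if $D=1$. Telescoping $g_\rho X_\rho-g_hX_h$ gives
$f=v+u_1+u_2+u_3$, where
\begin{gather*}
v=g_hX_h+\sum_r\bigl(g_{2r}(X_r-X_{2r})+(g_r-g_{2r})X_r^\pa\bigr),\\
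u_1=(g-g_\rho)\chi_B,\qquad u_2=g_\rho(\chi_B-X_\rho),\qquad u_3=\sum_r(g_r-g_{2r})(X_r-X_r^\pa).
\end{gather*}
All these functions are supported in a fixed ball. We have
$H(r)=w(h/r)^{n-\alpha+1/2}K^{-1/2}\log^nK$, where $n-\alpha+1/2>0$ and $w=Vh^{-n}$. Hence
Lemma~\ref{lem:l1} yields
\begin{equation}\label{eq:l1part}
\sum_{\lambda\in\Lambda_{j,K}}|\ip v{\psi_\lambda}|\lesssim V^{-1/2}H(\rho)
=V^{1/2}h^{-n}D^{n-\alpha+1/2}K^{-1/2}\log^nK .
\end{equation}

The other terms are estimated by Lemma~\ref{lem:L2}. Let $|z|\le w$. At distance more than $w$ from
$\pa B$ we have $|\Delta_z^2u_1|\lesssim w^\beta$. The remaining points form a set of measure $O(w)$,
on which $|\Delta_z^2u_1|\lesssim\rho^\beta$. Thus
$\|T_ju_1\|_{\ell^2}\lesssim w^\beta+\rho^\beta w^{1/2}$. Here
$\rho^\beta w^{1/2}\lesssim\rho^\alpha w^{-1/2}$, since $w\lesssim\rho\le\rho^{\alpha-\beta}$. By
\eqref{eq:agree} and Lemma~\ref{lem:L2}(iii), $\|T_ju_2\|_{\ell^2}\lesssim\rho^\alpha w^{-1/2}$.
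Finally, $b_Q$ is constant for $Q\notin\cB_r$. So $u_3$ is smooth, and by \eqref{eq:moll} its second
derivatives are $O(\sum_rr^{\beta-2})=O(w^{\beta-2})$. This gives
$\|T_ju_3\|_{\ell^2}\lesssim w^\beta$. Altogether,
\begin{equation}\label{eq:l2part}
\|T_j(u_1+u_2+u_3)\|_{\ell^2}^2\lesssim\rho^{2\alpha}/w+w^{2\beta}=Vh^{-n}D^{-2\alpha}+w^{2\beta}.
\end{equation}
The proposition follows by applying Chebyshev's inequality at level $\eps/2$ to \eqref{eq:l1part} and
\eqref{eq:l2part}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We prove \eqref{eq:goal}. By \eqref{eq:trivial} we may assume $\eps\le1$.

\emph{The case $\beta=\beta_0$.} For each scale $j$ define $Y=Y_j$ by
$Y^{n+\alpha}=C_*V^{1/2}/\eps$. By \eqref{eq:trivial}, only scales with $Y_j\ge1$ contribute. Since
$V=h^{n+\alpha}$, the numbers $Y_j$ form a decreasing geometric progression, and
\[
h^{-n}Y^{2n}\asymp\eps^{-p}.
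\]
We apply Proposition~\ref{prop:scale} with $K=2Y^{5/4}$ and with $D$ the largest power of two not
exceeding $Y^{1+1/(16n)}$. As $t\asymp Y^{n+\alpha}$, the three terms in the bracket satisfy
\begin{align*}
K^d&\lesssim Y^{5(n+1)/4}\le Y^{2n-1/4},\\
t\,D^{n-\alpha+1/2}K^{-1/2}\log^nK&\lesssim Y^{2n+1/2+1/16-5/8}\log^n(2Y)=Y^{2n-1/16}\log^n(2Y),\\
t^2D^{-2\alpha}&\lesssim Y^{2n-\alpha/(8n)}.
\end{align*}
The first line is where the assumption $n\ge2$ is essential. All three terms are
$O(Y^{2n-1/(16n)})$. Together with the second bound in \eqref{eq:trivial}, this gives
\[
\#\{\lambda:|c_\lambda|>\eps\}\lesssim\eps^{-p}\sum_{j:\,Y_j\ge1}Y_j^{-1/(16n)}
+\sum_{j\ge0}\min\{w^{-d},\eps^{-2}w^{2\beta}\}.
\]
The first sum is bounded. We split the second at $w^{2\beta+d}=\eps^2$ into two geometric series and
find that it is $O(\eps^{-2d/(2\beta+d)})=O(\eps^{-p})$. This proves \eqref{eq:goal}.

\emph{The case $\beta\ne\beta_0$.} If $\beta>\beta_0$, then $C^\beta\subset C^{\beta_0}$ and $s$ is the
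same as for $\beta_0$. Let $\beta<\beta_0$, so that $p=d/(\beta+d/2)$, and define $r\le1$ by
$r^{\beta+d/2}=\eps$. The mollified function satisfies
$\|g_r\|_{C^{\beta_0}}\lesssim r^{\beta-\beta_0}$ and $\|g-g_r\|_\infty\lesssim r^\beta$. We apply the
critical case to $r^{\beta_0-\beta}g_r\chi_B$, and Lemma~\ref{lem:L2}(i) to $(g-g_r)\chi_B$. This
yields
\[
\#\{\lambda:|c_\lambda|>\eps\}\lesssim(r^{\beta_0-\beta}\eps)^{-d/(\beta_0+d/2)}+\eps^{-2}r^{2\beta}
=2r^{-d}=2\eps^{-p}.
\]
Thus \eqref{eq:decay} holds for all $\beta>0$. For a frame, the error bound follows from
\eqref{eq:decay} and \eqref{eq:tail}. \qed

\section{Extensions}\label{sec:ext}
\subsection{Generators without compact support}
The next result covers, in particular, smooth band-limited generators whose spectrum avoids the
hyperplane $\xi_1=0$.

\begin{corollary}
The conclusions of Theorem~\ref{thm:main} also hold if the generators are Schwartz functions and
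$\int x_1^q\psi^\iota(x)\,dx_1=0$ for all $x'$, all $\iota$, and $0\le q\le d$.
\end{corollary}

\begin{proof}
The coefficients with respect to the translates of $\phi$ decay rapidly. Let $\psi=\psi^\iota$, and
write $\psi=\pa_1^{d+1}\Theta$ with a Schwartz function $\Theta$. Choose $\vartheta\in C_c^\infty$ with
$\sum_{z\in\Gamma}\vartheta(\cdot-z)=1$. Then $\psi=\sum_{z\in\Gamma}\psi^{(z)}(\cdot-z)$ with
$\psi^{(z)}=\pa_1^{d+1}(\vartheta\,\Theta(\cdot+z))$. These functions have a common compact support.
They satisfy \eqref{eq:feasible} with $\delta=d+1$, $\gamma=4$, and a constant $O(\jb z^{-A})$ for
every $A$. The proof of \eqref{eq:goal} uses only these data, and translating a generator by
$z\in\Gamma$ permutes its coefficients. If $|c_\lambda|>\eps$, then for some $z$ the contribution of
$\psi^{(z)}(\cdot-z)$ is $\gtrsim\eps\jb z^{-d-1}$. The number of such $\lambda$ is therefore
$\lesssim\eps^{-p}\sum_z\jb z^{p(d+1-A)}\lesssim\eps^{-p}$ for large $A$.
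\end{proof}

\subsection{Dimension two}
For $d=2$ and $\beta\ge\alpha$, the estimate \eqref{eq:decay} would read
$c_N^*(f)\lesssim N^{-(\alpha+1)/2}$. This is false, so the assumption $d\ge3$ cannot be dropped.

\begin{proposition}\label{prop:2d}
Let $d=2$ and $L\ge4$, and let $\psi\ne0$ be continuous with compact support. For all large $N$ there
is $f=\mu\chi_B\in\cE^\beta_{\alpha,L}(\R^2)$ for which at least $N$ indices $\lambda$ satisfy
\[
|\ip f{\psi_\lambda}|\gtrsim N^{-(\alpha+1)/2}\cdot
\begin{cases}(\log N)^{(\alpha+1)/2},&\alpha<2,\\(\log N)^{1/2},&\alpha=2.\end{cases}
\]
\end{proposition}

\begin{proof}
Fix an integer $A\ge4+3/(\alpha-1)$ and a nonzero $b\in C_c^\infty(0,1)$ with $b\ge0$. For a large
integer $J$ put $h_0=2^{-AJ}$ and $r_q=2^qh_0$. With independent uniform
$\epsilon_{q,i}\in\{0,1\}$, let
\[
E(y)=\frac12+a\sum_{J\le q<2J}\ \sum_{0\le i<1/r_q}\epsilon_{q,i}\,r_q^\alpha\,b(y/r_q-i),\qquad
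B=\{(x_1,y)\in[0,1]^2:x_1\le E(y)\}.
\]
Here $a=\kappa$ if $\alpha<2$ and $a=\kappa/J$ if $\alpha=2$, with a small constant $\kappa$. Since
\[
|E'(y)-E'(\tilde y)|\lesssim a\sum_q\min\{r_q^{\alpha-1},r_q^{\alpha-2}|y-\tilde y|\}
\lesssim\kappa|y-\tilde y|^{\alpha-1},
\]
the function $f=\mu\chi_B$ lies in the class, and we may assume $|E'|\le1/2$. After multiplying
$\psi$ by a constant, we have $\operatorname{Re}\psi\ge1$ on a square $(t_0,y_0)+[-2\eta,2\eta]^2$ with
$0<\eta\le1$.

Fix $q$, and put $K=2^q$ and $r=r_q$. Consider the scale with $h=K^2h_0$. Then $h=Kr$ and
$R\ge2^{3J}\ge2K$. Let $E_0$ be $E$ without the terms of level $q$, and condition on $E_0$. There are
$\asymp1/h$ values of $m_2$ for which the interval $I=h(m_2+y_0+[-\eta,\eta])$ lies in $(0,1)$. On the
$r$-neighborhood of $I$ the function $RE_0'$ varies by $O(1)$. So there are $\gtrsim K$ shears
$k\in\cK_j$ with $\eta K/4\le RE_0'+k\le\eta K$ on that neighborhood. For such $k$, the function
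$\vartheta(y)=E_0(y)/w+ky/h$ satisfies $\eta/(4r)\le\vartheta'\le\eta/r$ there. Hence $\vartheta(I)$
has length $\gtrsim K$, and there are $\gtrsim K$ values of $m_1$ with $\vartheta(y_1)-m_1=t_0$ for
some $y_1\in I$. In total we have found $\gtrsim K^2/h=1/h_0$ indices $\lambda$, determined by $E_0$.

For each of them choose $i$ with $y_1\in[ir,(i+1)r]$. Changing $\epsilon_{q,i}$ from $0$ to $1$ adds to
$B$ the set
\[
W=\{(x_1,y):E_0(y)<x_1\le E_0(y)+ar^\alpha b(y/r-i)\}.
\]
On $W$, both coordinates of $S_kA_jx-m$ are within $\eta+O(1/K)\le2\eta$ of those of $(t_0,y_0)$.
Therefore $|\ip{\chi_W}{\psi_\lambda}|\gtrsim V^{-1/2}ar^{\alpha+1}=ah_0^{(\alpha+1)/2}$. It follows
that $|\ip f{\psi_\lambda}|\gtrsim ah_0^{(\alpha+1)/2}$ with conditional probability at least $1/2$.

Different values of $q$ give different scales. So for some choice of the $\epsilon_{q,i}$ there are
$\gtrsim J/h_0$ coefficients of this size. Given $N$, we take the least $J$ for which this lower bound
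is at least $N$. Then $J\asymp\log N$ and $h_0\asymp(\log N)/N$, which gives the claim.
\end{proof}

\subsection{Future work}
Propositions~\ref{prop:lower} and~\ref{prop:2d} concern the coefficients $\ip f{\sigma_\lambda}$. In a
redundant frame the error $\|f-f_N\|_2^2$, and the error of best $N$-term approximation, may be
smaller than $e_N(f)$. We do not know whether redundancy can be used to remove the logarithm from the
error in dimension two. We have also not determined the exact power of the logarithm for
$d=\alpha=2$.

\appendix
\section{Existence of frames in every dimension}\label{app}
We include the usual oversampling argument (compare \cite[\S3.3.2]{Dau} and \cite[\S5]{KLL}). Let
$d\ge3$, let $\hat\phi(\xi)=\prod_i(\sin\xi_i/\xi_i)^{d+5}$, and let
$\psi^\iota=\psi=\pa_1^{d+1}\phi$ for all $\iota$. These are compactly supported splines, and $\psi$ is
$(d+1,4)$-feasible. We claim that they generate a frame if $c_1=c_2=c$ is small.

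The function $|\hat\phi|$ is bounded below on $[-1,1]^d$, and $|\hat\psi|$ is bounded below on
$\Omega=\{1\le|\zeta_1|\le2,\ |\zeta'|_\infty\le1\}$. If $|\xi_1|=|\xi|_\infty\ge1$, choose $j\ge0$ with
$1\le w|\xi_1|\le2$, and choose $k\in\cK_j$ nearest to $R\xi'/\xi_1$. The point $\zeta$ in
\eqref{eq:planch} then lies in $\Omega$. Given $u\in L^2$, let $G$ range over the functions $G_{j,k}$
of all $d$ families and the function $y\mapsto\ip u{\phi(\cdot-y)}$. By the above and
\eqref{eq:weight}, $\sum_G\|G\|_2^2\asymp\|u\|_2^2$. By \eqref{eq:sample} and the second inequality in
\eqref{eq:weight}, $\sum_G\|G^\flat-G\|_2^2\lesssim c^2\|u\|_2^2$ for $c\le1$. None of these constants
depends on $c$. For small $c$ we obtain
$c^d\sum_G\sum_{m\in c\Z^d}|G(m)|^2=\sum_G\|G^\flat\|_2^2\asymp\|u\|_2^2$, as claimed.

\end{document}
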